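\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{thr}{Theorem}
\newtheorem{lem}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}
\newtheorem{obs}[thr]{Observation}

\theoremstyle{definition}
\newtheorem{defn}[thr]{Definition}
\newtheorem{ex}[thr]{Example}

\def\Rc{\mathcal{R}}
\def\Sc{\mathcal{S}}
\def\Ac{\mathcal{A}}
\def\pp{\mathfrak{p}}
\def\rk{\operatorname{rank}}

\begin{document}

\title{How hard is the rank of a binary tensor?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \textit{binary tensor} is an array of size $2\times2\times\cdots\times2$. We prove that computing the rank of such a tensor, given by the full table of its entries, is polynomial time equivalent to solving a system of polynomial equations. This holds over every commutative ring. The previously known descriptions of the complexity of tensor rank need factors of unbounded dimension and rings without zero divisors, and they follow from our result. Over the field with two elements, we obtain that finding a shortest \textit{exclusive-or sum of products} for a given truth table is NP-complete. In other words, the minimum circuit size problem is NP-complete for XOR-AND circuits. Further, the rank of a multi-qubit state is NP-hard to compute, the real rank of a binary tensor is complete for the existential theory of the reals, and its rank over $\mathbb{Z}$ is undecidable. We also show that the rank of a binary tensor has no polynomial time approximation scheme unless NP has subexponential algorithms.
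\end{abstract}

\maketitle

\section{Introduction}

The \textit{rank} of a tensor is the length of its shortest representation as a sum of simple tensors. There are two opposite ways in which a tensor can be large. It may have three factors of large dimension, as in the theory of bilinear algorithms, or it may have many factors of dimension two. Tensors of the second kind are called \textit{binary}. Over $\mathbb{C}$, they are the pure states of systems of qubits, and the logarithm of the rank is the entanglement measure introduced by Eisert and Briegel~\cite{EB}. Over $\mathbb{F}_2$, they are the truth tables of Boolean functions, and the rank is the size of a smallest exclusive-or sum of products, a classical object of logic synthesis~\cite{Sas}.

The complexity of rank is well understood for tensors of the first kind. H\r{a}stad~\cite{Hast} established NP-hardness over $\mathbb{Q}$ and over finite fields, and Hillar and Lim~\cite{HL} extended his result to $\mathbb{R}$ and $\mathbb{C}$. Shitov~\cite{Shi} and Schaefer and \v{S}tefankovi\v{c}~\cite{SS} showed that the problem is equivalent to solving polynomial equations over the ground field, and the proof in~\cite{Shi} covers all integral domains. Approximation within some constant factor is hard as well~\cite{BIJL, SWZ, Swe}.

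These results do not apply to binary tensors. A binary tensor with $N$ entries has only $\log_2N$ factors, so a simple tensor is described by $O(\log N)$ numbers and cannot store a solution to an instance of size $N^{\varepsilon}$. A similar obstacle is familiar from the \textit{minimum circuit size problem}, in which a function of $\log_2 N$ variables is given by its truth table. Masek~\cite{Mas} proved that minimizing a disjunctive normal form is NP-complete in this setting, see also~\cite{AHMPS}. Hardness was later established for OR-AND-MOD circuits~\cite{HOS}, for constant depth formulas~\cite{Ila}, and for partial functions~\cite{Hir}. The proofs for normal forms use the fact that the terms of a disjunction cannot cancel. We are not aware of a hardness proof for total functions when the disjunction is replaced by a sum, either over $\mathbb{F}_2$ or over any other field.

In this paper, we determine the complexity of the rank of binary tensors over all commutative rings. The next section contains the statements.

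\section{The main results and their corollaries}

A \textit{binary tensor of order} $d$ over a commutative ring $\Rc$ is an array $T$ of elements of $\Rc$ indexed by $\{0,1\}^d$. For a commutative ring $\Sc\supseteq\Rc$, we write $\rk_\Sc T$ for the smallest number of tensors $a_1\otimes\cdots\otimes a_d$, with all $a_i$ in $\Sc^2$, that sum to $T$.

If the $d$ factors are split into three groups, then $T$ becomes an order-three tensor with entries $T(i|j|k)$, where $i,j,k$ are binary strings. We call its rank the \textit{three-way rank} of $T$ and denote it by $\rk^{(3)}_\Sc T$. We always have $\rk^{(3)}_\Sc T\leqslant\rk_\Sc T$, but the inequality is usually strict. For this reason, one cannot get hard binary tensors by just writing the indices of the known hard tensors in base two.

\begin{ex}
Let $v=e_0\otimes e_0+e_1\otimes e_1$. Over any field, the tensor $v\otimes v\otimes v$ has three-way rank one. Its rank as a binary tensor of order six is eight, because one of its flattenings is the $8\times8$ identity matrix.
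\end{ex}

Our main result produces tensors for which the two ranks are hard simultaneously.

\begin{thr}\label{thmain}
Let $F$ be a finite system of polynomial equations over a commutative ring $\Rc$. One can construct in polynomial time a binary tensor $T$ over $\Rc$, a splitting of its factors into three groups, and an integer $r$ such that, for every commutative ring $\Sc\supseteq\Rc$, the following are equivalent:

\noindent (1) $F$ has a solution in $\Sc$;

\noindent (2) $\rk_\Sc T\leqslant r$;

\noindent (3) $\rk^{(3)}_\Sc T\leqslant r$.

\noindent Every entry of $T$ is $0$, $\pm1$, or a coefficient of $F$.
\end{thr}

The algorithm writes down all $2^d$ entries of $T$, so the order $d$ is logarithmic in the size of $F$. If $\Sc$ is an integral domain, then the equivalence of (1) and (3) is the main theorem of~\cite{Shi}. For rings with zero divisors, this equivalence appears to be new even for tensors of order three.

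\begin{thr}\label{theq}
Let $\Rc\subseteq\Sc$ be commutative rings. The following problems are polynomial time equivalent: to decide if a system of polynomial equations over $\Rc$ is solvable in $\Sc$, and to decide if $\rk_\Sc T\leqslant r$ for a given integer $r$ and a binary tensor $T$ over $\Rc$. The same holds for tensors of order three, and for tensors of size $q\times q\times\cdots\times q$ with any fixed $q\geqslant2$.
\end{thr}

In particular, the real rank of a rational binary tensor is complete for the existential theory of the reals. The complex rank, and hence the entanglement measure of~\cite{EB}, is equivalent to Hilbert's Nullstellensatz problem. Over the integers, one does not even need the order to grow.

\begin{cor}\label{corz}
There is an integer $d$ such that no algorithm computes the rank over $\mathbb{Z}$ of integral binary tensors of order $d$.
\end{cor}

By Theorem~\ref{theq}, the negative solution of Hilbert's tenth problem over $\mathbb{Q}$ given in the recent preprint~\cite{OAI} implies that the rational rank of binary tensors is undecidable too. We do not use this preprint elsewhere.

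\medskip

Our construction is stable under small errors, which leads to the following result.

\begin{thr}\label{thgap}
There is a constant $c>0$ such that the following holds for every nonzero commutative ring $\Sc$ and for binary tensors with entries in $\{0,1,-1\}$.

\noindent (1) It is NP-hard to approximate $\rk_\Sc T$ within the factor $1+c/d$, where $d$ is the order of $T$.

\noindent (2) If $\rk_\Sc T$ can be approximated within $1+\varepsilon$ in polynomial time for every fixed $\varepsilon>0$, then every problem in NP can be solved in time $O(2^{n^\delta})$ for every $\delta>0$.
\end{thr}

An \textit{exclusive-or sum of products} (ESOP) is a sum modulo two of conjunctions of literals, and its \textit{size} is the number of these conjunctions. We get the analogue of Masek's theorem for such representations.

\begin{cor}\label{coresop}
Given the truth table of a Boolean function and an integer $r$, it is NP-complete to decide if the function has an ESOP of size at most $r$. The conclusions of Theorem~\ref{thgap} hold for the smallest size of an ESOP.
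\end{cor}

We stress that the factors in Theorem~\ref{thgap} are close to one. We were not able to rule out approximation within an arbitrary constant factor, either for binary tensors or for tensors of order three, and we leave these questions open.

\medskip

Let us describe the proof. To bound a rank from below, we use only the three-way rank. To bound it from above, we arrange that almost every vector in the intended three-way decomposition is supported on one edge of a Boolean cube; such a vector splits into factors of dimension two. The price is that a summand can only link neighbouring entries of the tensor, so the values of the variables have to be carried along paths in the cube. Each step of such a path is an adjoined rank-one slice.

Adjoining slices and removing them by substitution is a classical method, which we take from~\cite{Hast, HK} and from its use for matrix completion in~\cite{Derk, Shi}. Encoding equations by rank conditions on small blocks goes back to~\cite{BFS}, and it is used for tensors in~\cite{SS}. The idea that a redundant encoding forces the solution to lie in $\Sc$, and not just in its field of fractions, comes from~\cite{Shi}. We implement it in a different way, by gluing local solutions.

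The paper is organized as follows. In Section~3, we fix the conventions and derive Theorem~\ref{theq} and the corollaries. In Section~4, we bring a system of equations to a normal form and draw it in a cube. Section~5 contains the proof of Theorem~\ref{thmain}, and Section~6 contains the proof of Theorem~\ref{thgap}.

\section{Preliminaries}

All rings are commutative and have a unit. We work in the Turing model with deterministic many-one reductions. The elements of $\Rc$ are given as finite strings, and our reductions only copy these strings; no assumption is made on $\Sc$. A polynomial is given as a list of monomials, each being a coefficient followed by a list of variables.

Let us derive the remaining statements of Section~2 from Theorems~\ref{thmain} and~\ref{thgap}. The rank of a tensor does not exceed the number of its entries, so the condition $\rk_\Sc T\leqslant r$ is either trivial or a system of polynomial equations of polynomial size. The opposite reduction in Theorem~\ref{theq} is given by Theorem~\ref{thmain}. For $q>2$, we pad the tensor with zeros, which does not change its rank and increases its size only polynomially.

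By Matiyasevich's theorem~\cite{Mat}, there is an integral polynomial $P(a,x_1,\ldots,x_n)$ for which the set of those $a\in\mathbb{Z}$ that make $P=0$ solvable in $\mathbb{Z}$ is undecidable. The order of the tensor constructed in Section~5 depends only on the list of monomials and not on their coefficients. This gives Corollary~\ref{corz}.

The nonzero vectors $(1,0)$, $(0,1)$, $(1,1)$ of $\mathbb{F}_2^2$ are the truth tables of the functions $\neg z$, $z$, $1$. Therefore, the nonzero simple binary tensors over $\mathbb{F}_2$ are exactly the truth tables of conjunctions of literals, and the rank is the smallest size of an ESOP. The corresponding decision problem is in NP, so Corollary~\ref{coresop} follows from Theorem~\ref{thgap}.

\medskip

We regard $\{0,1\}^n$ as a graph in which two strings are \textit{adjacent} if they differ in exactly one bit. The basis vector corresponding to an index $i$ is denoted by $e_i$. A vector indexed by $\{0,1\}^n$ is said to \textit{split} if it is a tensor product of $n$ vectors of dimension two.

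\begin{obs}\label{obsedge}
If $i,i'\in\{0,1\}^n$ are adjacent, then $\lambda e_i+\mu e_{i'}$ splits.
\end{obs}

\begin{proof}
Take the factor $(\lambda,\mu)$ or $(\mu,\lambda)$ at the bit in which $i$ and $i'$ differ, and take basis vectors at the other bits.
\end{proof}

We need three known results. The first is the matroid union theorem, see~\cite[Section~11.3]{Oxl}. Given two matroids on the same finite set, the unions of an independent set of the first and an independent set of the second are the independent sets of a matroid. Any two bases of a matroid are connected by a sequence of single exchanges, so we get the following.

\begin{lem}\label{lemmat}
Let two matroids on the same finite set be given. Consider the sets $X\cup Y$ in which $X$ and $Y$ are disjoint bases of the first and the second matroid. Any two such sets are connected by a sequence of such sets in which every step replaces one element.
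\end{lem}

The second is the gluing property of localizations, see~\cite[Proposition~II.2.2]{Har}.

\begin{lem}\label{lemglue}
Let $\Delta_1,\ldots,\Delta_n\in\Sc$ generate the unit ideal, and let $x_i\in\Sc[\Delta_i^{-1}]$. Assume that $x_i$ and $x_j$ have the same image in $\Sc_\pp$ whenever a prime ideal $\pp$ contains neither $\Delta_i$ nor $\Delta_j$. Then there is a unique $x\in\Sc$ whose image in every $\Sc[\Delta_i^{-1}]$ is $x_i$.
\end{lem}

The third is the following form of the PCP theorem, which is used only in Section~6. See~\cite{ALMSS} and~\cite[Section~2.1]{Fei}.

\begin{lem}\label{lempcp}
For some $\eta>0$, it is NP-hard to distinguish between the following two cases, given a $3$-CNF formula in which every variable appears in at most five clauses: the formula is satisfiable, or every assignment violates at least an $\eta$ fraction of its clauses.
\end{lem}

\section{Block systems in the Boolean cube}

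We begin with a normal form for systems of equations.

\begin{defn}
A \textit{block} is a $2\times4$ array whose rows are indexed by $\alpha\in\{0,1\}$ and whose columns are indexed by $\beta\in\{00,01,10,11\}$. The position $(0,00)$ is its \textit{pivot}, and the other seven positions are its \textit{ports}. A \textit{block system} over $\Rc$ consists of finitely many blocks, a partition of all their ports into \textit{classes} of at most three ports, and an element $\sigma_h\in\Rc$ for every class $h$.

A \textit{state} over an $\Rc$-algebra $\Ac$ fills every block $g$ with a matrix of the form
$$\begin{pmatrix}1\\x_g\end{pmatrix}\begin{pmatrix}1&y_g&y'_g&y''_g\end{pmatrix},\qquad x_g,y_g,y'_g,y''_g\in\Ac.$$
A class $h$ \textit{holds} if the values of its ports sum to $\sigma_h$. A \textit{solution} is a state in which all classes hold.
\end{defn}

\begin{lem}\label{lemblock}
Given a system $F$ of polynomial equations over $\Rc$, one can construct in polynomial time a block system with the following properties over every $\Rc$-algebra $\Ac$.

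\noindent (B1) If $F$ is solvable in $\Ac$, then the block system has a solution in which the first row of every block splits.

\noindent (B2) Every variable $u$ appearing in $F$ has a block $g(u)$ such that, in any solution of the block system, the values $x_{g(u)}$ satisfy $F$.

\noindent (B3) For every block $g$, there are a block $g'\neq g$ and a sign such that $x_g=\pm x_{g'}$ in all solutions.
\end{lem}

\begin{proof}
We introduce new variables for the coefficients, the partial products, the partial sums, and their negatives. After this, every equation has one of the forms
$$u=\sigma,\qquad u+v+w=0,\qquad w=uv,$$
where $\sigma$ is zero or a coefficient of $F$. We use three types of blocks:
$$\begin{pmatrix}1&1&-1&-1\\x&x&-x&-x\end{pmatrix},\qquad
\begin{pmatrix}1&y&0&0\\x&xy&0&0\end{pmatrix},\qquad
\begin{pmatrix}1&0&0&0\\x&0&0&0\end{pmatrix}.$$
They are called \textit{copy}, \textit{product}, and \textit{sink} blocks. Every port displayed as a constant forms a class by itself, with this constant as the prescribed sum. The other classes are defined as follows.

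\textit{Step 1.} We take one copy block for every occurrence of a variable in an equation. For any two consecutive occurrences of the same variable, we form a class with sum zero from a port $x$ of the first block and a port $-x$ of the second. Every copy block still has a free port $x$ and a free port $-x$.

\textit{Step 2.} For an equation $u=\sigma$ or $u+v+w=0$, we form a class from one free port $x$ of each occurrence in this equation. Its sum is $\sigma$ or $0$, respectively.

\textit{Step 3.} For an equation $w=uv$, we take a product block. We pair its ports $x$, $y$, $xy$ with free ports $-x$ of the occurrences of $u$, $v$, $w$, respectively. These three classes have sum zero.

\textit{Step 4.} For every port of a copy block that is still free, we take a new sink block and pair its port $x$ with that free port. This class has sum zero.

In any solution, the copy blocks of a variable have the same value $x$ by Step~1, and these values satisfy the equations by Steps~2 and~3. This gives (B2). Conversely, a solution of the equations extends to a solution of the block system. The first rows of the blocks are $(1,-1)\otimes(1,1)$, $(1,0)\otimes(1,y)$, and $(1,0)\otimes(1,0)$, so (B1) holds. Finally, every product or sink block has its port $x$ paired with a port of a copy block. Every copy block is paired with a sink block, since Steps~1--3 use at most three ports of its second row. This proves (B3).
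\end{proof}

Consider the bipartite multigraph whose vertices are the blocks and the classes, and whose edges are the ports. All its degrees are at most seven. We draw it in a cube by a standard addressing argument.

\begin{lem}\label{lemroute}
Let a bipartite multigraph have at most $n$ vertices on each side and degrees at most seven. Let $\ell\geqslant1$ and $D=2\ell\lceil n^{1/\ell}\rceil+14$. In time polynomial in $n$ and $D$, one can place its vertices at distinct points of $\{0,1\}^D$ and replace its edges by paths of length $2\ell+4$ in this cube, so that no interior point of a path is a placed vertex or belongs to another path.
\end{lem}

\begin{proof}
Let $q=\lceil n^{1/\ell}\rceil$. We label the vertices on each side by distinct words of length $\ell$ in $q$ letters, and we replace every letter by the corresponding unit vector of length $q$. So a vertex $g$ gets a string $w(g)$ of length $q\ell$ with exactly $\ell$ ones. We write the points of the cube as $(u,u',s,s')$, where $u,u'$ have length $q\ell$ and $s,s'$ have length seven. A left vertex $g$ is placed at $(w(g),0,0,0)$, and a right vertex $h$ is placed at $(0,w(h),0,0)$.

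We number the edges at every vertex. Let an edge have the number $p$ at $g$ and the number $p'$ at $h$. Its path starts at $g$ and changes one bit at a time as follows: set the $p$th bit of $s$, write $w(h)$ in $u'$, set the $p'$th bit of $s'$, clear $s$, clear $u$, clear $s'$. At every interior point, we have $s\neq0$ or $s'\neq0$. If $s\neq0$, then $(u,s)$ determines the edge. If $s'\neq0$, then $(u',s')$ determines the edge.
\end{proof}

\section{Proof of Theorem~\ref{thmain}}

We fix a block system with $m$ blocks as in Lemma~\ref{lemblock}. We apply Lemma~\ref{lemroute} with $n=7m$ and identify the blocks and the classes with the corresponding points of $\{0,1\}^D$. To prove Theorem~\ref{thmain}, we take $\ell=\lceil\log_2n\rceil$, so that $D=4\ell+14$. Other values of $\ell$ are needed in Section~6.

We define the sets of \textit{rows}, \textit{core columns}, and \textit{core slices} as
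$$I=\{0,1\}^D\times\{0,1\},\qquad J_0=\{0,1\}^D\times\{0,1\}^2,\qquad K_0=\{0,1\}^D.$$
An element of $I\times J_0\times K_0$ is called a \textit{cell}, and its projection to $I\times J_0$ is called its \textit{position}. For $v\in\{0,1\}^D$, we write
$$[v,\alpha,\beta]=\big((v,\alpha),\,(v,\beta),\,v\big).$$
The entry $(\alpha,\beta)$ of a block $g$ is identified with the cell $[g,\alpha,\beta]$ and with its position. In particular, the \textit{pivot row} of $g$ is $(g,0)$, and its \textit{pivot column} is $(g,00)$.

\begin{defn}\label{deftree}
For every class $h$, we define a tree $\Gamma_h$ on cells. First, we join the eight cells $[h,\alpha,\beta]$ by a path in which every step changes one bit of $(\alpha,\beta)$. Further, let $(\alpha,\beta)$ be a port of a block $g$ that belongs to $h$, and let $g=v_0,v_1,\ldots,v_L=h$ be its path from Lemma~\ref{lemroute}. We join $[v_t,\alpha,\beta]$ to $[v_{t+1},\alpha,\beta]$ by three edges, each of which replaces $v_t$ by $v_{t+1}$ in one coordinate. We do this in the order

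\noindent (1) row, column, slice, if $\alpha=0$;

\noindent (2) column, row, slice, if $\alpha=1$.

\noindent An edge is \textit{vertical} if it changes the slice, and it is \textit{planar} otherwise. The \textit{track} of $h$ is the set of positions of the cells of $\Gamma_h$.
\end{defn}

Every edge replaces one coordinate of a cell by an adjacent string. We also need the following properties.

\begin{obs}\label{obstrack}
(1) The tracks are disjoint. The positions of the ends of the planar edges of $\Gamma_h$ form a tree on the track of $h$, and different planar edges give different edges of this tree. The track of $h$ meets the blocks exactly in the ports of $h$.

\noindent (2) A position of a track that lies in the pivot row or the pivot column of $g$ is a port of $g$.

\noindent (3) Every row and every column contains at most eight positions of tracks.
\end{obs}

\begin{proof}
A position of a track has the form $((v,\alpha),(v',\beta))$. Unless $v=v'$ is a block or a class, the pair $v,v'$ contains an interior point of exactly one path from Lemma~\ref{lemroute}. Along this path, the position changes exactly at the planar edges and never repeats. This gives (1).

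If $\alpha=0$, then the first edge leaves the pivot row, and it stays in the column $(g,\beta)$ with $\beta\neq00$. If $\alpha=1$, then the first edge leaves the column of the port, and it stays in the row $(g,1)$. After the second edge, neither the row nor the column belongs to a block. This gives (2).

Finally, consider a row $(v,\alpha)$ or a column $(v,\beta)$. It contains at most $4+4$ positions of tracks if $v$ is a block, at most $4+3$ if $v$ is a class, and at most two otherwise.
\end{proof}

Now we add indices for the adjoined slices. We set
$$J=J_0\times\{0,1\}^3,\qquad K=K_0\times\{0,1\}^{14},$$
and we identify $J_0$ and $K_0$ with the sets of strings whose additional bits are zero. Every core column contains at most three vertical edges. So we can give every vertical edge $\epsilon$ its own index $j_\epsilon\in J\setminus J_0$ adjacent to the column of $\epsilon$. Every core slice contains at most fourteen planar edges. So we can give every planar edge $\epsilon$ its own index $k_\epsilon\in K\setminus K_0$ adjacent to the slice of $\epsilon$. We denote the sets of these new indices by $J_1$ and $K_1$, and we write $\tau=|J_1|+|K_1|$ for the total number of edges.

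\begin{defn}\label{deftensor}
We order the two ends of every edge arbitrarily. For a planar edge $\epsilon$ with ends $(i,j,k)$ and $(i',j',k)$, we set
$$P_\epsilon=e_i\otimes e_j-e_{i'}\otimes e_{j'},\qquad E_\epsilon=P_\epsilon\otimes e_{k_\epsilon}.$$
For a vertical edge $\epsilon$ with ends $(i,j,k)$ and $(i,j,k')$, we set
$$Q_\epsilon=e_i\otimes(e_k-e_{k'}),\qquad E_\epsilon=e_i\otimes e_{j_\epsilon}\otimes(e_k-e_{k'}).$$
Let $T_0$ have the entry $1$ in every cell $[g,0,00]$ with $g$ a block, the entry $\sigma_h$ in every cell $[h,0,00]$ with $h$ a class, and zeros elsewhere. We define
$$T=T_0+\sum_\epsilon E_\epsilon\in\Rc^{I\times J\times K},\qquad r=m+\tau.$$
\end{defn}

The array $T$ is a binary tensor of order $d=3D+20$, and its three groups of factors correspond to $I,J,K$. For $\ell=\lceil\log_2n\rceil$, it has $O(m^{12})$ entries and is constructed in polynomial time. The summands in the definition of $T$ have disjoint supports, so its entries are as stated in Theorem~\ref{thmain}.

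The implication (2)$\Rightarrow$(3) of the theorem is trivial. The next lemma is the implication (1)$\Rightarrow$(2).

\begin{lem}\label{lemupper}
If $F$ has a solution in $\Sc$, then $\rk_\Sc T\leqslant r$.
\end{lem}

\begin{proof}
We take a solution of the block system as in (B1). Let $B_g$ be the tensor that has the matrix of the block $g$ in the cells $[g,\alpha,\beta]$ and zeros elsewhere. It is a simple binary tensor, because the first row of the block splits.

The tensor $T_0-\sum_gB_g$ vanishes outside the trees $\Gamma_h$. Its entries sum to zero on each of these trees, because every class holds. Hence it is a linear combination $\sum_\epsilon\lambda_\epsilon\partial_\epsilon$, where $\lambda_\epsilon\in\Sc$ and $\partial_\epsilon$ is the difference of the basis tensors at the two ends of $\epsilon$. We get
$$T=\sum_gB_g+\sum_\epsilon(\lambda_\epsilon\partial_\epsilon+E_\epsilon).$$
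In the notation of Definition~\ref{deftensor}, the summand corresponding to $\epsilon$ equals
$$P_\epsilon\otimes(\lambda_\epsilon e_k+e_{k_\epsilon})\qquad\mbox{or}\qquad
e_i\otimes(\lambda_\epsilon e_j+e_{j_\epsilon})\otimes(e_k-e_{k'}).$$
Here $P_\epsilon$ is either $(e_i-e_{i'})\otimes e_j$ or $e_i\otimes(e_j-e_{j'})$. Each of the three vectors in such a summand splits by Observation~\ref{obsedge}, so we have a decomposition into $m+\tau$ simple binary tensors.
\end{proof}

We turn to the lower bound. Until the end of the section, we fix a decomposition
\begin{equation}\label{eqdec}
T=\sum_{t=1}^sa_t\otimes b_t\otimes c_t,\qquad a_t\in\Sc^I,\quad b_t\in\Sc^J,\quad c_t\in\Sc^K.
\end{equation}
A \textit{selection} is a pair $(X,Y)$ of disjoint subsets of $\{1,\ldots,s\}$ with $|X|=|J_1|$ and $|Y|=|K_1|$. Its \textit{determinant} is
$$\Delta(X,Y)=\det\big(b_t(j)\big)_{t\in X,\,j\in J_1}\cdot\det\big(c_t(k)\big)_{t\in Y,\,k\in K_1}.$$
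The next two lemmas are a form of the substitution method.

\begin{lem}\label{lemselect}
For every prime ideal $\pp$ of $\Sc$, there is a selection whose determinant does not belong to $\pp$.
\end{lem}

\begin{proof}
We work over the residue field of $\pp$. The matrices $P_\epsilon$ are linearly independent, since they correspond to the edges of a forest by Observation~\ref{obstrack}. The matrices $Q_\epsilon$ are linearly independent as well. Indeed, the vertical edge that goes from the slice $v_t$ to the slice $v_{t+1}$ lies in the row $(v_{t+1},\alpha)$, and its matrix is the only one with a nonzero entry at $((v_{t+1},\alpha),v_t)$.

The slice of $T$ with the second index $j_\epsilon$ is $Q_\epsilon=\sum_tb_t(j_\epsilon)\,a_t\otimes c_t$. Therefore, the matrix $(b_t(j))_{t\leqslant s,\,j\in J_1}$ has rank $|J_1|$, and we choose a set $X$ on which it has a nonzero maximal minor. For every $j\in J_0$, there is a unique vector
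\begin{equation}\label{eqphi}
\varphi_j\in e_j+\operatorname{span}\{e_{j'}:j'\in J_1\}\quad\mbox{with}\quad\varphi_j\cdot b_t=0\mbox{ for all }t\in X.
\end{equation}
Since $T$ vanishes on $I\times J_1\times K_1$, we have
$$P_\epsilon(i|j)=\sum_{t\notin X}a_t(i)\,(\varphi_j\cdot b_t)\,c_t(k_\epsilon)$$
for every planar edge $\epsilon$. So the matrix $(c_t(k))_{t\notin X,\,k\in K_1}$ has rank $|K_1|$, and we can choose $Y$.
\end{proof}

A matrix with rows $I$ and columns $J_0$ is called a \textit{filling} if it has ones at the pivots, vanishes outside the pivots and the tracks, and has the sum $\sigma_h$ over the track of every class $h$.

\begin{lem}\label{lemfill}
Let $(X,Y)$ be a selection, and let $\Ac$ be an $\Sc$-algebra in which $\Delta(X,Y)$ is invertible. Then there is a filling over $\Ac$ of the form
$$M=\sum_{t\notin X\cup Y}a_t\otimes b'_t.$$
This filling is the image of a matrix over $\Sc[\Delta(X,Y)^{-1}]$ that does not depend on $\Ac$.
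\end{lem}

\begin{proof}
We work over $\Sc[\Delta(X,Y)^{-1}]$. We define $\varphi_j$ by~\eqref{eqphi}. Let $\psi$ be the unique vector that equals one on $K_0$, vanishes outside $K_0\cup K_1$, and satisfies $\psi\cdot c_t=0$ for all $t\in Y$. Let $M(i|j)$ be the contraction of $T$ with $e_i\otimes\varphi_j\otimes\psi$. By~\eqref{eqdec}, the matrix $M$ has the required form with $b'_t(j)=(\varphi_j\cdot b_t)(\psi\cdot c_t)$.

Now we compute $M$ from Definition~\ref{deftensor}. The tensor $T_0$ contributes a one at every pivot and $\sigma_h$ at one position of the track of $h$. A planar edge contributes $\psi(k_\epsilon)P_\epsilon$, which is supported on one track and has zero sum. A vertical edge contributes nothing, because $\psi\cdot(e_k-e_{k'})=0$ for $k,k'\in K_0$. So $M$ is a filling.
\end{proof}

From now on, we assume $\rk^{(3)}_\Sc T\leqslant r$. Adding zero summands if necessary, we take $s=r$. Then every selection leaves exactly $m$ indices.

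\begin{lem}\label{lemlocal}
In the setting of Lemma~\ref{lemfill}, let $Z$ be the complement of $X\cup Y$. The blocks of $M$ form a solution of the block system over $\Ac$. Moreover, the $m\times m$ matrix $U_0=(a_t(g,0))$, where $g$ runs over the blocks and $t$ runs over $Z$, is invertible, and this solution satisfies
\begin{equation}\label{eqx}
a_t(g,1)=x_g\,a_t(g,0)\qquad\mbox{for all blocks $g$ and all }t\in Z.
\end{equation}
\end{lem}

\begin{proof}
We write $M=UV$, where the columns of $U$ are the vectors $a_t$ with $t\in Z$. Then $U_0$ consists of the pivot rows of $U$, and we let $V_0$ consist of the pivot columns of $V$. By item (2) of Observation~\ref{obstrack}, the product $U_0V_0$ is the identity matrix. These matrices are square, so $V_0U_0$ is the identity too. We get
$$M=(UV_0)(U_0V),\qquad U=(UV_0)U_0.$$
The matrix $UV_0$ consists of the pivot columns of $M$, and $U_0V$ consists of its pivot rows. By the same item, the pivot column and the pivot row of $g$ vanish outside the block $g$. So the first equality says that $M$ vanishes outside the blocks and that its blocks form a state. The sum of $M$ over the track of $h$ is now the sum over the ports of $h$, so this state is a solution. The row $(g,1)$ of the second equality is~\eqref{eqx}.
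\end{proof}

If $\Sc$ is a field, then the proof is already complete. In general, different selections give solutions over different localizations of $\Sc$, and we have to show that they agree.

\begin{lem}\label{lemagree}
Let $\pp$ be a prime ideal of $\Sc$. All selections with determinants outside $\pp$ give the same values $x_g\in\Sc_\pp$.
\end{lem}

\begin{proof}
Consider the two matroids on $\{1,\ldots,s\}$ represented over the residue field of $\pp$ by the vectors $(b_t(j))_{j\in J_1}$ and by the vectors $(c_t(k))_{k\in K_1}$. The selections in question are exactly the pairs of disjoint bases. By Lemma~\ref{lemmat}, it suffices to compare two selections whose complements $Z,Z'$ have at least $m-1$ common elements. Let $(x_g)$ and $(x'_g)$ be the corresponding values.

The columns of $U_0$ with indices in $Z\cap Z'$ are linearly independent modulo $\pp$. Hence, for all blocks $g$ except at most one, there is $t\in Z\cap Z'$ such that $a_t(g,0)$ is a unit of $\Sc_\pp$. For these blocks, the equality~\eqref{eqx} gives $x_g=x'_g$. By (B3), the same holds for the remaining block.
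\end{proof}

We can now prove the implication (3)$\Rightarrow$(1). By Lemma~\ref{lemselect}, the determinants of the selections generate the unit ideal of $\Sc$. For each such determinant $\Delta$, Lemma~\ref{lemlocal} gives values $x_g\in\Sc[\Delta^{-1}]$. By Lemmas~\ref{lemagree} and~\ref{lemglue}, they are the images of fixed elements $x_g\in\Sc$. According to (B2), the elements $x_{g(u)}$ satisfy $F$ in every ring $\Sc[\Delta^{-1}]$. By the uniqueness in Lemma~\ref{lemglue}, they satisfy $F$ in $\Sc$. This completes the proof of Theorem~\ref{thmain}.

\section{Approximating the rank}

The tensor $T$ and the number $r$ are as in Section~5, with an arbitrary $\ell\geqslant1$. We show that a few extra summands can only repair a few classes.

\begin{lem}\label{lemrobust}
Let $\Sc$ be a field, and let $\rk^{(3)}_\Sc T\leqslant r+k$ with $k\geqslant0$. Then the block system has a state over $\Sc$ in which at most $64k$ classes fail to hold.
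\end{lem}

\begin{proof}
Lemmas~\ref{lemselect} and~\ref{lemfill} are valid for any number of summands, and they give a filling $M$ of rank at most $m+k$. Let $u_g$ and $v_g$ be the pivot column and the pivot row of $g$ in $M$. By Observation~\ref{obstrack}, the matrix $u_g\otimes v_g$ is supported on the block $g$, and these matrices form a state. The pivot rows and the pivot columns of $M$ meet in the identity matrix. So the Schur complement
$$W=M-\sum_gu_g\otimes v_g$$
has rank at most $k$.

The matrix $W$ is supported on the tracks, so it has at most eight nonzero entries in each row and each column. A basis of its rows has nonzero entries in at most $8k$ columns, and all other columns are zero. Therefore, $W$ has at most $64k$ nonzero entries. A class holds whenever $W$ vanishes on its track, and the tracks are disjoint.
\end{proof}

\begin{lem}\label{lemgap}
There is a constant $c>0$ with the following property. Given an integer $\ell\geqslant1$ and a formula with $\nu$ clauses as in Lemma~\ref{lempcp}, one can construct in time $2^{O(d)}$ an integer $r$ and a binary tensor $T$ of order $d$, where $\ell\leqslant d=O(\ell\nu^{1/\ell})$. The entries of $T$ are $0,\pm1$. Over every nonzero ring $\Sc$, we have $\rk_\Sc T\leqslant r$ in the first case of Lemma~\ref{lempcp} and $\rk_\Sc T>(1+c/\ell)\,r$ in the second case.
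\end{lem}

\begin{proof}
For every clause, we write the equations $u^2=u$ for its variables. We also write that the product of the expressions $1-u$, for its positive literals, and $u$, for its negative literals, is zero. We bring these equations to the forms used in Lemma~\ref{lemblock}, taking new auxiliary variables for each clause. Then every block belongs to one clause, and every clause has $O(1)$ blocks. We apply the construction of Section~5 with the given $\ell$. We have $m=O(\nu)$ and $r=O(\ell\nu)$, and the bounds on $d$ follow from Lemma~\ref{lemroute}. If the formula is satisfiable, then $\rk_\Sc T\leqslant r$ by Lemma~\ref{lemupper}.

Now we consider the second case. Passing to the quotient by a maximal ideal does not increase the rank, so we can assume that $\Sc$ is a field. Let $k=\max(0,\rk_\Sc T-r)$, and take a state as in Lemma~\ref{lemrobust}. We call a clause \textit{spoiled} if it shares a variable with a clause one of whose blocks has a port in a failing class. A class has at most three ports, and a clause shares a variable with at most fifteen clauses, including itself. So at most $45\cdot64k$ clauses are spoiled.

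We assign to every variable of the formula the value $x_g$ of its first copy block if this value is $0$ or $1$, and we assign $0$ otherwise. If a clause is not spoiled, then each of its variables has the same value in all its copy blocks, and the equations of this clause are satisfied. Hence the clause is true under our assignment. We get $45\cdot64k\geqslant\eta\nu$, which proves the lemma because $r=O(\ell\nu)$.
\end{proof}

It remains to derive Theorem~\ref{thgap}. For $\ell=\lceil\log_2(\nu+1)\rceil$, we have $d=O(\log\nu)$, so the reduction of Lemma~\ref{lemgap} takes polynomial time. Since $1+c/\ell\geqslant1+c/d$, this proves the first statement. For a fixed $\ell$, a polynomial time approximation within the factor $1+c/\ell$ solves the problem of Lemma~\ref{lempcp} in time $2^{O(\nu^{1/\ell})}$. Every problem in NP reduces to this one with $\nu$ polynomial in the length of the input. Since $\ell$ can be arbitrarily large, the second statement follows.

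\end{document}
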